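\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sturmian subshifts, spectral metrics and periodic factors]{A short proof of the classification of Sturmian subshifts via spectral metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{52C23, 68R15, 37B10, 11J70, 11K60, 46L87}

\begin{abstract}
Given $\alpha>1$, Gr\"oger, Kesseb\"ohmer, Mosbach, Samuel and Steffens characterised the Sturmian subshifts whose slope is well-approximable of $\alpha$-type by (i) the sequential H\"older regularity of a spectral metric and (ii) the properties of being $\alpha$-repetitive, $\alpha$-repulsive and $\alpha$-finite. We give a short proof of both characterisations, based on the maximal length of a factor with a given period. It treats all weights $n^{-t}$ with $t>1-1/\alpha$ at once, gives explicit bounds for the H\"older constant, and turns the equivalences in (ii) into identities.
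\end{abstract}

\maketitle

\section{Introduction and outline}

\subsection{Introduction}

That a metric coming from a spectral triple can detect the arithmetic of the slope of a Sturmian subshift was discovered by Kellendonk and Savinien \cite{KS}. For suitable weights, their spectral metric is Lipschitz equivalent to the underlying ultrametric exactly when the slope $\theta$ is badly approximable. Gr\"oger, Kesseb\"ohmer, Mosbach, Samuel and Steffens \cite{GKMSS} found the counterpart for slopes with unbounded continued fraction entries. Their main theorem \cite[Theorem 3.1]{GKMSS} states that an asymptotic H\"older constant of the spectral metric is finite, respectively positive, if and only if a Diophantine constant $A_\alpha(\theta)$ is. They also relate $A_\alpha(\theta)$ to three notions of aperiodic order \cite[Theorem 3.4]{GKMSS} and to Jarn\'{\i}k sets \cite[Theorem 3.7]{GKMSS}. Two of these three notions were shown to be equivalent beyond the Sturmian setting in \cite{DKMSS}. Here we give a short proof of the main theorem, and obtain the other two results along the way.

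The spectral metric is a sum of weights over the right special prefixes of two infinite words. In \cite{GKMSS} these prefixes are listed for two particular words, by an induction over a sequence of substitutions. The resulting double series are estimated along two families of approximating sequences, and arbitrary pairs of words are then reduced to these families by a case analysis; see Corollary 4.4, Propositions 4.5, 4.7 and 4.9, and Lemma 4.8 of that article. (We follow the numbering of the arXiv version.)

None of these steps is needed below. Let $P(p)$ be the maximal length of a factor with period $p$. We use only the following two facts about right special prefixes.
\begin{enumerate}[leftmargin=2.5em]
\item If a word has right special prefixes of lengths $m<n$, then $n\leq P(n-m)$.
\item One fixed word has right special prefixes of lengths $P(p)-p,\,P(p)-2p,\dots$, for every $p$.
\end{enumerate}
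The first bounds the spectral metric from above by a single integral. The second bounds it from below by counting the terms of an arithmetic progression. Continued fractions enter only through the identity $\limsup_{p} P(p)/p^{\alpha}=A_\alpha(\theta)$, which we read off from the circle rotation.

The combinatorial ingredients are known. The idea of separating right special prefixes by repulsiveness, which is behind (1), is due to \cite{KS}; see also Kellendonk, Lenz and Savinien \cite{KLS}, where moreover high powers are used to produce progressions of privileged words. Fact (2) rests on the observation that maximal repetitions yield bispecial factors, for which see \cite[Lemma 4.1]{BKP} and \cite{MP}. The comparison of $P$ with the repetitive function is in \cite[Proposition 3.1]{MP}, and a version for integer powers is in \cite{DKMSS}. Exact formulae are available for the repetitive function \cite{MH} and for maximal powers \cite{CdL,DL}, and powers are studied through the rotation in \cite{P}. Our contribution is to show that (1) and (2) suffice for the theorem of \cite{GKMSS}, at the critical exponent. We prove all the combinatorial statements we use, so that Theorems \ref{thm:metric} and \ref{thm:order} depend only on textbook properties of convergents. For the Hausdorff dimension in Theorem \ref{thm:dimension} we rely, as \cite{GKMSS} does, on the theorems of Jarn\'{\i}k--Besicovitch and Bugeaud.

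\subsection{Outline}

Section \ref{sec:def} fixes notation for continued fractions, Sturmian subshifts and the spectral metric. The results are stated in Section \ref{sec:main}, where we also correct the exponent given in \cite{GKMSS} for $t>1$. Section \ref{sec:prelim} contains two lemmas, one on the growth of $P$ and one giving (1) and (2). The theorems are deduced in Section \ref{sec:proofs}.

\section{Notation and Definitions}\label{sec:def}

Throughout, $\alpha>1$ and $\theta\in(0,1)$ is irrational. Limits superior take values in $[0,\infty]$.

\subsection{Continued fractions}

Let $p_k/q_k$ be the convergents of $\theta=[0;a_1,a_2,\dots]$, so that $q_0=1$, $q_1=a_1$ and $q_{k+1}=a_{k+1}q_k+q_{k-1}$. Put $\eta_k\coloneqq q_k\theta-p_k$, and write $\lVert\cdot\rVert$ for the distance to the nearest integer. We use the following classical facts, see \cite{K}. The numbers $\eta_k$ alternate in sign and decrease in modulus, and for $k\geq1$,
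\begin{align}\label{eq:cf}
\frac{1}{q_k+q_{k+1}}<\lvert\eta_k\rvert<\frac{1}{q_{k+1}}
\qquad\text{and}\qquad
\min_{1\leq j<q_{k+1}}\lVert j\theta\rVert=\lVert q_k\theta\rVert=\lvert\eta_k\rvert.
\end{align}

\begin{definition}[\cite{GKMSS}]
Put $A_\alpha(\theta)\coloneqq\limsup_{k\to\infty}a_{k+1}q_k^{1-\alpha}$. Let $\underline{\Theta}_\alpha$ and $\overline{\Theta}_\alpha$ be the sets of those $\theta$ with $A_\alpha(\theta)>0$ and with $A_\alpha(\theta)<\infty$, respectively. The elements of $\Theta_\alpha\coloneqq\underline{\Theta}_\alpha\cap\overline{\Theta}_\alpha$ are called \emph{well-approximable of $\alpha$-type}.
\end{definition}

Since $q_{k-1}/q_k^{\alpha}\to0$, the recursion for $q_k$ gives
\begin{align}\label{eq:A}
A_\alpha(\theta)=\limsup_{k\to\infty}\frac{q_{k+1}}{q_k^{\alpha}}.
\end{align}

\subsection{Sturmian subshifts and aperiodic order}

Define $x\in\{0,1\}^{\mathbb N}$ by
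\begin{align*}
x_n\coloneqq\lceil(n+1)\theta\rceil-\lceil n\theta\rceil=\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor\qquad(n\geq1).
\end{align*}
The \emph{Sturmian subshift} $X$ of slope $\theta$ is the closure, in the product topology, of the orbit of $x$ under the left-shift. Its \emph{language} $\mathcal L$ consists of the finite factors of $x$. We write $\lvert W\rvert$ for the length of a finite word $W$, and $z|_n$ for the prefix of length $n$ of a finite or infinite word $z$. A word $W$ is \emph{right special} if $W0,W1\in\mathcal L$, and \emph{left special} if $0W,1W\in\mathcal L$. Suffixes of right special words are right special, and prefixes of left special words are left special.

A finite word $W$ has \emph{period} $p\in\mathbb N$ if $W_i=W_{i+p}$ whenever both letters are defined. For $p\leq\lvert W\rvert$ this means that the prefix of length $\lvert W\rvert-p$ is also a suffix. Set
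\begin{align*}
P(p)\coloneqq\sup\{\lvert W\rvert\colon W\in\mathcal L\text{ has period }p\}.
\end{align*}

\begin{definition}[\cite{GKMSS}]
Let $R(n)$ be the least $N$ such that each word of length $N$ in $\mathcal L$ contains every word of length $n$ in $\mathcal L$. Let $Q(n)$ be the supremum of the integers $j$ such that $W^j\in\mathcal L$ for some $W$ of length $n$. Let $A_{\alpha,n}$ be the infimum of $(n-\lvert w\rvert)/\lvert w\rvert^{1/\alpha}$ over the non-empty words $w$ which are both a proper prefix and a suffix of a word of length $n$ in $\mathcal L$. Put
\begin{align*}
R_\alpha\coloneqq\limsup_{n\to\infty}\frac{R(n)}{n^\alpha},\qquad
\ell_\alpha\coloneqq\liminf_{n\to\infty}A_{\alpha,n},\qquad
Q_\alpha\coloneqq\limsup_{n\to\infty}\frac{Q(n)}{n^{\alpha-1}}.
\end{align*}
The subshift is \emph{$\alpha$-repetitive}, \emph{$\alpha$-repulsive} or \emph{$\alpha$-finite} when $R_\alpha$, $\ell_\alpha$ or $Q_\alpha$, respectively, lies in $(0,\infty)$.
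\end{definition}

\subsection{Spectral metric}

Fix $t>0$ and the weights $\delta=(n^{-t})_{n\in\mathbb N}$. For $z\in X$ let
\begin{align*}
S(z)\coloneqq\{n\in\mathbb N\colon z|_n\text{ is right special}\}.
\end{align*}
For distinct $v,w\in X$ let $n=\lvert v\vee w\rvert$ be the length of their longest common prefix; as in \cite{GKMSS}, we take $n=1$ if that prefix is empty. The ultrametric and the \emph{spectral metric} of \cite{KS} are given by
\begin{align}\label{eq:ds}
d_\delta(v,w)\coloneqq n^{-t}
\qquad\text{and}\qquad
d_{s,\delta}(v,w)\coloneqq n^{-t}+\sum_{k\in S(v),\,k>n}k^{-t}+\sum_{k\in S(w),\,k>n}k^{-t}.
\end{align}
Both vanish on the diagonal, and we allow $d_{s,\delta}$ to be infinite. For $r>0$ put
\begin{align*}
\psi_w(r)\coloneqq\limsup_{v\to w}\frac{d_{s,\delta}(v,w)}{d_\delta(v,w)^r}
\qquad\text{and}\qquad
\psi(r)\coloneqq\sup_{w\in X}\psi_w(r),
\end{align*}
where $v\neq w$ tends to $w$ with respect to $d_\delta$.

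\begin{definition}[\cite{GKMSS}]
One calls $d_{s,\delta}$ \emph{sequentially $\overline r$-H\"older regular} to $d_\delta$ when $\psi(r)<\infty$, \emph{sequentially $\underline r$-H\"older regular} when $\psi(r)>0$, and \emph{sequentially $r$-H\"older regular} when both hold.
\end{definition}

\section{Main results}\label{sec:main}

For $t>1-1/\alpha$ set
\begin{align*}
r_\alpha(t)\coloneqq1-\frac{\alpha-1}{\alpha t}.
\end{align*}
For $t\leq1$ this is the exponent $\varrho_\alpha(t)$ of \cite{GKMSS}. The equivalences in the next theorem, restricted to $t<1$, form \cite[Theorem 3.1]{GKMSS}.

\begin{theorem}\label{thm:metric}
Let $X$ be the Sturmian subshift of slope $\theta$, let $\alpha>1$ and let $t>1-1/\alpha$. With $r\coloneqq r_\alpha(t)$ and $\gamma\coloneqq tr=t-1+1/\alpha>0$, we have
\begin{align}\label{eq:main}
2^{-1-\gamma}A_\alpha(\theta)^{1/\alpha}\leq\psi(r)\leq\frac{2}{\gamma}\,A_\alpha(\theta)^{1/\alpha}.
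\end{align}
Consequently, with respect to $d_\delta$, the spectral metric $d_{s,\delta}$ is
\begin{enumerate}[leftmargin=2.5em]
\item sequentially $\overline r$-H\"older regular if and only if $\theta\in\overline\Theta_\alpha$,
\item sequentially $\underline r$-H\"older regular if and only if $\theta\in\underline\Theta_\alpha$,
\item sequentially $r$-H\"older regular if and only if $\theta\in\Theta_\alpha$.
\end{enumerate}
\end{theorem}

The second theorem is a quantitative form of \cite[Theorem 3.4]{GKMSS}. We use the conventions $0^{-\alpha}=\infty$ and $\infty^{-\alpha}=0$.

\begin{theorem}\label{thm:order}
For $\alpha>1$, the Sturmian subshift of slope $\theta$ satisfies
\begin{align*}
R_\alpha=Q_\alpha=\ell_\alpha^{-\alpha}=A_\alpha(\theta).
\end{align*}
In particular, each of the properties $\alpha$-repetitive, $\alpha$-repulsive and $\alpha$-finite is equivalent to $\theta\in\Theta_\alpha$.
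\end{theorem}

For completeness we also derive the size of the level sets.

\begin{theorem}[{\cite[Theorem 3.7]{GKMSS}}]\label{thm:dimension}
For $\alpha>1$, the sets $\Theta_\alpha$ and $\underline\Theta_\alpha$ have Hausdorff dimension $2/(\alpha+1)$, and $\overline\Theta_\alpha$ has Lebesgue measure one.
\end{theorem}

\begin{remark}
For $t\geq1$, partial analogues of Theorem \ref{thm:metric} are stated in \cite[Theorem 3.2]{GKMSS}, with the exponent $1/\alpha$. To compare, note that $\psi(r)<\infty$ forces $\psi=0$ on $(0,r)$, and that $\psi(r)>0$ forces $\psi=\infty$ on $(r,\infty)$. As $r_\alpha(1)=1/\alpha$, Theorem \ref{thm:metric} contains Part (1) of that result, which concerns $t=1$.

For $t>1$ we have $r_\alpha(t)>1/\alpha$, and so $\psi(1/\alpha)=0$ for all $\theta\in\overline\Theta_\alpha$. This gives Part (2)(a). It also shows that for $t>1$ and $\theta\in\Theta_\alpha$, Part (2)(b) and \cite[Corollary 3.3]{GKMSS} fail as printed. Next, if $1<t<\alpha/(\alpha-1)$, then $1/\alpha=r_{\alpha'}(t)$ with $\alpha'\coloneqq\alpha/(\alpha-t(\alpha-1))>\alpha$. Thus $\psi(1/\alpha)<\infty$ is equivalent to $\theta\in\overline\Theta_{\alpha'}$. This is the conclusion reached in the proof of Part (3)(a), and it is weaker than the printed one. By Theorem \ref{thm:metric}, all three statements become true when $1/\alpha$ is replaced by $r_\alpha(t)$, which is the exponent in \cite[Proposition 4.7]{GKMSS}. Finally, Part (3)(b), the $1/\alpha$-H\"older continuity for $t\geq\alpha/(\alpha-1)$, needs only the bound $\sum_{k>n}k^{-t}\leq n^{1-t}/(t-1)$, as noted there.
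\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Aperiodic order}

We recall the standard coding of factors by arcs, compare \cite[Chapter 2]{L}. If $y$ is the fractional part of $m\theta$, then $x_m+\dots+x_{m+j-1}=\lfloor y+j\theta\rfloor$. As a function of $y\in[0,1)$, the right-hand side has exactly one jump, at $-j\theta\bmod1$. Hence the word $x_m\cdots x_{m+n-1}$ determines, and is determined by, which of the $n+1$ half-open arcs of $\mathbb R/\mathbb Z$ cut out by $0,-\theta,\dots,-n\theta$ contains $m\theta$. We call these the \emph{arcs of level $n$}.

Every arc contains $m\theta$ for infinitely many $m\in\mathbb N$. Thus $\mathcal L$ has exactly $n+1$ words of length $n$, and each of them extends by a letter on either side. Since there are $n+2$ words of length $n+1$, exactly one word of length $n$ is right special and exactly one is left special. The left special words are therefore the prefixes of a single infinite word $c$, and $c\in X$ because $X$ is closed.

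\begin{lemma}\label{lem:growth}
The function $P$ is finite, and $\displaystyle\limsup_{p\to\infty}P(p)/p^\alpha=R_\alpha=A_\alpha(\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, and since $\alpha>1$, it suffices to show that, for $k\geq1$ and $q_k\leq n<q_{k+1}$,
\begin{align*}
P(q_k)\geq q_{k+1}-1,\qquad R(n)\leq q_{k+1}+q_k+n-1\qquad\text{and}\qquad P(n)<R(n).
\end{align*}

For $1\leq j\leq q_{k+1}$, the difference $j\theta-jp_k/q_k=j\eta_k/q_k$ has modulus less than $1/q_k$, by \eqref{eq:cf}. So for all these $j$ we have $\lfloor j\theta\rfloor=\lfloor jp_k/q_k\rfloor$ if $\eta_k>0$, and $\lceil j\theta\rceil=\lceil jp_k/q_k\rceil$ if $\eta_k<0$. In either case $x|_{q_{k+1}-1}$ has period $q_k$, which gives the first inequality.

For the second we use the argument familiar from the three distance theorem. Given $m\in\mathbb N$, let
\begin{align*}
E\coloneqq\{(m+j)\theta\colon0\leq j<q_{k+1}+q_k\}\subset\mathbb R/\mathbb Z.
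\end{align*}
Replace $j$ by $j+q_k$ if $j<q_{k+1}$, and by $j-q_{k+1}$ otherwise. This moves each point of $E$ to another point of $E$, by $\eta_k$ or by $-\eta_{k+1}$, so always in the same direction and by at most $\lvert\eta_k\rvert$. Hence the gaps of $E$ have length at most $\lvert\eta_k\rvert$. The half-open arcs of level $n$ have length at least $\lvert\eta_k\rvert$, by \eqref{eq:cf}, so $E$ meets them all. That is, the factor of $x$ of length $q_{k+1}+q_k+n-1$ starting at $m$ contains every word of length $n$ in $\mathcal L$.

Finally, a word with period $n$ has at most $n$ distinct factors of length $n$. It misses one of the $n+1$ such words in $\mathcal L$, which gives the third inequality.
\end{proof}

\subsection{Spectral metrics}

The next lemma is all we need to know about the sets $S(z)$ in \eqref{eq:ds}.

\begin{lemma}\label{lem:special}
The following hold.
\begin{enumerate}[label=(\arabic*),leftmargin=2.5em]
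\item\label{item:gap} If $z\in X$ and $m<n$ both belong to $S(z)$, then $n\leq P(n-m)$.
\item\label{item:progression} If $p,j\in\mathbb N$ and $jp<P(p)$, then $P(p)-jp\in S(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:gap} The suffix of length $m$ of $z|_n$ is right special, so by uniqueness it equals $z|_m$. Thus $z|_n$ has period $n-m$.

\ref{item:progression} Let $V\in\mathcal L$ have period $p$ and length $N=P(p)>p$, and choose letters $a,b$ with $aV,Vb\in\mathcal L$. By maximality neither word has period $p$, so $a\neq V_p$ and $b\neq V_{N-p+1}$. The word $U\coloneqq V|_{N-p}$ is both a prefix and a suffix of $V$, and hence
\begin{align*}
aU,\quad V_pU,\quad Ub,\quad UV_{N-p+1}
\end{align*}
all lie in $\mathcal L$. So $U$ is left special, that is, a prefix of $c$, and it is right special. As $U$ has period $p$, its prefix of length $N-jp$ is also a suffix of $U$, and is therefore right special.
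\end{proof}

\section{Proofs}\label{sec:proofs}

We abbreviate $A\coloneqq A_\alpha(\theta)$.

\subsection{Proof of Theorem \ref{thm:metric}}

\begin{proof}
Only \eqref{eq:main} requires proof. Note that $d_\delta(v,w)^r=\lvert v\vee w\rvert^{-\gamma}$.

\emph{Upper bound.} We may assume that $A<\infty$. Fix $B>A$. By Lemma \ref{lem:growth}, only finitely many $p$ satisfy $P(p)>Bp^\alpha$; choose $n_0\geq2$ larger than $P(p)$ for all of them. Let $z\in X$ and let $m,n\in S(z)$ with $n_0\leq m<n$. By Lemma \ref{lem:special}\,\ref{item:gap} and the choice of $n_0$, we have $n\leq P(n-m)\leq B(n-m)^\alpha$. Since $t+1/\alpha=1+\gamma$, this gives
\begin{align}\label{eq:step}
n^{-t}\leq B^{1/\alpha}(n-m)\,n^{-1-\gamma}\leq B^{1/\alpha}\int_m^n y^{-1-\gamma}\,\mathrm dy.
\end{align}
Now let $v\neq w$ with $h\coloneqq\lvert v\vee w\rvert\geq n_0$. Their longest common prefix is right special, so $h\in S(v)\cap S(w)$. Summing \eqref{eq:step} over consecutive elements of $S(v)$, and of $S(w)$, from $h$ onwards, we obtain
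\begin{align*}
\frac{d_{s,\delta}(v,w)}{d_\delta(v,w)^r}
\leq h^{\gamma}\left(h^{-t}+2B^{1/\alpha}\int_h^\infty y^{-1-\gamma}\,\mathrm dy\right)
=h^{1/\alpha-1}+\frac{2}{\gamma}B^{1/\alpha}.
\end{align*}
Letting $h\to\infty$ and then $B\to A$ yields $\psi_w(r)\leq2A^{1/\alpha}/\gamma$ for every $w\in X$.

\emph{Lower bound.} We may assume that $0<A\leq\infty$. By Lemma \ref{lem:growth} we can let $p\to\infty$ along a sequence on which $P(p)/p^\alpha\to A$. Put
\begin{align*}
N\coloneqq P(p),\qquad J\coloneqq\lfloor N/(2p)\rfloor\qquad\text{and}\qquad h\coloneqq N-Jp\geq N/2.
\end{align*}
Then $N/p\to\infty$, so $Jp/N\to1/2$ and eventually $J\geq1$. By Lemma \ref{lem:special}\,\ref{item:progression}, the $J$ numbers $h,h+p,\dots,N-p$ lie in $S(c)$. In particular $c|_h$ is right special, so there is a $v\in X$ with $\lvert v\vee c\rvert=h$. Each of the $J$ numbers contributes at least $N^{-t}$ to $d_{s,\delta}(v,c)$, whence
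\begin{align*}
\frac{d_{s,\delta}(v,c)}{d_\delta(v,c)^r}
\geq\left(\frac N2\right)^{\gamma}JN^{-t}
=2^{-\gamma}\,\frac{Jp}{N}\left(\frac{N}{p^\alpha}\right)^{1/\alpha}
\longrightarrow2^{-1-\gamma}A^{1/\alpha}.
\end{align*}
As $h\to\infty$, these words $v$ converge to $c$. Therefore $\psi(r)\geq\psi_c(r)\geq2^{-1-\gamma}A^{1/\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

\begin{proof}
The identity $R_\alpha=A$ is part of Lemma \ref{lem:growth}. A word of length $jn$ is a $j$-th power exactly when it has period $n$. Hence $Q(n)=\lfloor P(n)/n\rfloor$, and the same lemma gives $Q_\alpha=A$, because $n^{1-\alpha}\to0$.

Some word of length $n$ in $\mathcal L$ has period $p$ if and only if $n\leq P(p)$. Writing $p=n-\lvert w\rvert$ in the definition of $A_{\alpha,n}$, we thus have
\begin{align*}
\ell_\alpha^{-\alpha}=\limsup_{n\to\infty}\;\max\left\{\frac{n-p}{p^\alpha}\colon p<n\leq P(p)\right\},
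\end{align*}
where $\max\emptyset=0$. Each quotient is at most $P(p)/p^\alpha$, and since $P$ is finite, the least admissible $p$ tends to infinity with $n$. So $\ell_\alpha^{-\alpha}\leq A$. If $A>0$, taking $n=P(p)$ along a sequence on which $P(p)/p^\alpha\to A$ gives the reverse inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dimension}}

For $\beta>2$ and $\kappa>0$, the \emph{Jarn\'{\i}k set} $\mathcal J_\beta^\kappa$ consists of the irrational $\theta\in(0,1)$ such that $\lVert q\theta\rVert\leq\kappa q^{1-\beta}$ for infinitely many $q\in\mathbb N$. It has Hausdorff dimension $2/\beta$, by the Jarn\'{\i}k--Besicovitch theorem \cite{Be,J}. By a theorem of Bugeaud \cite{Bu}, so does
\begin{align*}
\operatorname{Exact}(\beta)\coloneqq\mathcal J_\beta^1\setminus\bigcup_{0<\kappa<1}\mathcal J_\beta^\kappa.
\end{align*}

\begin{proof}
By \eqref{eq:cf}, on the range $q_k\leq q<q_{k+1}$ the quantity $q^\alpha\lVert q\theta\rVert$ is smallest at $q=q_k$, and $1/\lVert q_k\theta\rVert$ differs from $q_{k+1}$ by less than $q_k$. With \eqref{eq:A} this gives
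\begin{align*}
A_\alpha(\theta)=\limsup_{q\to\infty}\frac{1}{q^\alpha\lVert q\theta\rVert}.
\end{align*}
In particular $A_\alpha=1$ on $\operatorname{Exact}(\alpha+1)$, and
\begin{align*}
\operatorname{Exact}(\alpha+1)\subseteq\Theta_\alpha\subseteq\underline\Theta_\alpha=\bigcup_{\kappa\in\mathbb N}\mathcal J_{\alpha+1}^\kappa.
\end{align*}
The dimension formula follows, as Hausdorff dimension is monotone and countably stable. Every irrational in $(0,1)\setminus\overline\Theta_\alpha$ lies in $\underline\Theta_\alpha$, which has dimension less than one and so is Lebesgue null.
\end{proof}

\end{document}
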